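\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bz}{\mathbf z}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\Wu}{\mathcal W^{u}}
\newcommand{\Ws}{\mathcal W^{s}}
\newcommand{\rev}{\mathsf R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
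\newcommand{\fe}{\mathfrak e}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\sech}{sech}

\title{Chaotic bursting past the Hamiltonian Hopf bifurcation\\ of an NLS/GP standing wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a symmetric potential has three almost equally spaced bound states, the odd standing wave of the nonlinear Schr\"odinger/Gross--Pitaevskii equation loses stability in a Hamiltonian Hopf (HH) bifurcation. Goodman observed numerically that irregular bursts follow. We prove that such chaos occurs. Near the resonance, and outside a proper analytic set of parameters, the three-mode system has solutions whose waiting times between bursts follow any prescribed sequence of large integers. For the trimer that describes the three-soliton potentials this holds arbitrarily close to the HH threshold, for all but finitely many negative detunings. For those potentials the PDE itself realizes every bounded sequence of length up to $e^{c/w}$, where $w$ is the tunneling rate. The splitting of separatrices behind these results lies beyond all orders. We show that it is nonzero by a variational argument in a Swift--Hohenberg limit, with no numerical input.
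\end{abstract}

\section{Introduction}

At a Hamiltonian Hopf (HH) bifurcation two pairs of imaginary eigenvalues meet and leave the imaginary axis. Linear theory then predicts growing oscillations, but it cannot say whether the subsequent motion is regular or chaotic. We study this question for the nonlinear Schr\"odinger/Gross--Pitaevskii equation (NLS/GP)
\begin{equation}\label{NLS}
i\partial_t\psi=H\psi-N|\psi|^2\psi,\qquad H=-\partial_x^2+V(x),\qquad \|\psi\|_{L^2}=1,
\end{equation}
a standard model of optical waveguides and of elongated Bose--Einstein condensates. The potential $V$ is even and decays at infinity, and $N$ measures the power.

Goodman~\cite{G11} considered potentials with three almost equally spaced eigenvalues. He reduced \eqref{NLS} formally to a system with two degrees of freedom and located the HH bifurcations of the odd mode. Averaging gave him an integrable system with a homoclinic loop. In his simulations of both the ODE and the PDE, solutions leave the odd mode in bursts, and the bursts come at irregular times once $N$ is somewhat above the threshold. He suggested that weak chaos is also present closer to the threshold, and he left all proofs open. The instability itself had been found in related models in \cite{J04,KKC}.

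Normal forms and relative periodic orbits near this bifurcation were later studied by Goodman~\cite{G17} and Yang~\cite{Y16}. These normal forms are integrable, so they do not detect chaos. Hennig et al.~\cite{Hennig} found homoclinic chaos in a trimer by Melnikov's method, but in a different regime, in which one site is weakly coupled to a dimer. Near an HH bifurcation the stable and unstable manifolds agree to all orders, and Melnikov's method generally fails. For the non-semisimple bifurcation the exponentially small splitting was studied by Gaiv\~ao and Gelfreich~\cite{GG,Gai}. The most general result known to us is that of Baldom\'a, Mart\'in and Scarcella~\cite{BMS}, who obtain transverse homoclinic orbits provided that a Stokes constant is nonzero. This condition is generic among all analytic Hamiltonians. That does not settle it for a given family with finitely many parameters, and for the Swift--Hohenberg equation the constant was evaluated numerically~\cite{GG}.

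On the PDE side, periodic orbits of the double-well reduction are known to be shadowed for long times~\cite{MW,GMW}. Bambusi and Sacchetti~\cite{BS} proved that, for trapping potentials with several wells, solutions stay near a finite-dimensional manifold for exponentially long times. Symbolic dynamics of finite length has been constructed for resonant PDEs on the two-torus~\cite{GGMP}. We know of no earlier proof of the chaos seen in~\cite{G11}, for either the ODE or the PDE.

We give such a proof, with no hypothesis on a Stokes constant. The main observation is that a single analytic family contains both the semisimple resonance of~\cite{G11} and, at one end, the stationary Swift--Hohenberg equation. If the separatrices of that equation coincided, all its homoclinic solutions would be ground states. One of them is odd, and an odd function can be improved by replacing its Fourier transform by the modulus. So the separatrices split there, and analyticity carries this conclusion back to NLS/GP.

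Several tools are borrowed. The Fourier comparison is used for the symmetry of ground states in \cite{LS,BLS}. Chaos near a saddle-focus goes back to Devaney~\cite{Dev}, and Buffoni and S\'er\'e~\cite{BuS} obtained it variationally without transversality. We need a version that tolerates errors, and we prove it by the path-crossing method for topological horseshoes~\cite{KY}. Our estimate of the radiation adapts the normal form of~\cite{BS} to decaying potentials.

Section~\ref{sec:back} states the results. Section~\ref{sec:pot} describes the potentials, and section~\ref{sec:model} puts the reduced systems in a common form. Section~\ref{sec:avg} defines a splitting function, and section~\ref{sec:ode} shows that chaos follows if this function is not zero. Section~\ref{sec:SH} proves that it is not. Section~\ref{sec:pde} treats the PDE and section~\ref{sec:disc} concludes. Two estimates are deferred to the appendices.

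\subsection{Notation}
\begin{itemize}
\item $\Wu$ and $\Ws$ are the global unstable and stable manifolds of the origin, and $X_K$ is the vector field of a Hamiltonian $K$.
\item A \emph{saddle-focus} is an equilibrium with eigenvalues $\pm\alpha\pm i\omega$, where $\alpha,\omega>0$.
\item An \emph{analytic set} is, near each point of the ambient open set, the common zero set of a family of real-analytic functions. In a connected open set it is either everything, or closed, nowhere dense and of measure zero.
\end{itemize}

\section{Technical background and main results}\label{sec:back}

\subsection{The three-mode system}
Let $\Omega_1<\Omega_2<\Omega_3<0$ be the lowest eigenvalues of $H$, with real normalized eigenfunctions $\Psi_j$. As in~\cite{G11}, write
\[
\Omega_2-\Omega_1=W-\epsilon,\qquad \Omega_3-\Omega_2=W+\epsilon,\qquad a_{jklm}=\int\Psi_j\Psi_k\Psi_l\Psi_m\,dx .
\]
Restrict the energy to the span of the $\Psi_j$ and remove the phase of the second amplitude. This gives the system $i\dot\sigma_j=\partial K/\partial\bar\sigma_j$, $j=1,3$, with
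\begin{multline}\label{three}
K=W(|\sigma_3|^2-|\sigma_1|^2)+\epsilon(|\sigma_1|^2+|\sigma_3|^2)\\
-\frac N2\int\Big(\big|\sigma_1\Psi_1+\sqrt{1-|\sigma_1|^2-|\sigma_3|^2}\,\Psi_2+\sigma_3\Psi_3\big|^4-\Psi_2^4\Big)dx .
\end{multline}
The odd mode is the origin. By parity only the nine coefficients with $j+k+l+m$ even occur, and $K$ is a polynomial. After rescaling time, the system depends only on
$\bp=W^{-1}(\epsilon,Na_{jklm})\in\RR^{10}$. Taking $W=1$, define three linear functions of $\bp$:
\begin{gather*}
\beta=Na_{1223},\qquad P=2\epsilon-2N(a_{1122}+a_{2233}-a_{2222}),\\
Q=N\big(\tfrac12a_{1111}+\tfrac12a_{3333}+2a_{1133}-4a_{1122}-4a_{2233}+2a_{2222}\big).
\end{gather*}
To leading order in $\bp$, the two HH bifurcations occur at $P=\pm2\beta$, and the odd mode is unstable between them. We work in the cone
\[
\cC=\{\bp:\ |P|<2|\beta|,\ Q\ne2P\},
\]
which is this whole unstable range with one hyperplane removed.

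\subsection{Chaos in the reduced systems}
\begin{definition}\label{def}
A Hamiltonian system with a saddle-focus at the origin \emph{bursts chaotically} if its flow has positive topological entropy on a compact subset of the energy level of the origin, and if it has a homoclinic orbit $h$ with the following property. For each $\nu>0$ there are a time translate of $h$, a number $\tau$ and an integer $m_-$ such that every sequence of integers $m_k\ge m_-$, $k\in\mathbb Z$, is realized by a solution $\bz(t)$ on that level and increasing times $t_k$:
\begin{align}
&|t_{k+1}-t_k-\tau-2\pi m_k/\omega|\le\nu,\label{wait}\\
&|\bz(t)-h(t-t_k)|\le\nu\qquad\text{for }t_k\le t\le t_{k+1}.\label{shadow}
\end{align}
\end{definition}

\begin{theorem}\label{thm:gen}
There are an open set $\cU\subset\cC$ and an analytic set $\cE\subset\cU$, nowhere dense and of measure zero, such that system~\eqref{three} bursts chaotically for every $\bp\in\cU\setminus\cE$. For each compact $\mathcal K\subset\cC$, the set $\cU$ contains $\mu\mathcal K$ for all sufficiently small $\mu>0$.
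\end{theorem}

The exceptional set is also avoided by typical potentials.

\begin{corollary}\label{cor}
Consider even continuous potentials that vanish at infinity and have at least three negative eigenvalues, with the supremum norm. Among the pairs $(V,N)$ with $\bp\in\cU$, those with $\bp\notin\cE$ form an open and dense set.
\end{corollary}

The potentials of~\cite{G11} are the even reflectionless three-soliton potentials. When their eigenvalues are close together they have three separate wells, and the reduced system tends to the trimer
\begin{equation}\label{trimer}
\cH=\delta|z|^2-2\Re(\bar zs)-\frac\gamma2\Big(|z|^4+\tfrac14|s+b|^4+\tfrac14|s-b|^4\Big),\qquad |z|^2+|s|^2+|b|^2=1 .
\end{equation}
Here $z$ is the amplitude in the middle well and $(s\pm b)/\sqrt2$ are the amplitudes in the outer wells. We remove the phase of $b$ and regard \eqref{trimer} as a system in $(z,s)$. For detuning $\delta<0$, as in the simulations of~\cite{G11}, the odd mode $z=s=0$ has an HH bifurcation at $\gamma=-2\delta$. Theorem~\ref{thm:gen} alone says nothing about this two-parameter family.

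\begin{theorem}\label{thm:tri}
There are $\mu_0>0$ and a finite set $\mathcal F$ with the following property. For every $\delta\le0$ not in $\mathcal F$, the trimer bursts chaotically for all $\gamma$ in the interval
\[
I_\delta=\{\gamma>0:\ 0<\gamma(\delta+\gamma/2)<\mu_0^2\},
\]
apart from a discrete subset of $I_\delta$. The left endpoint of $I_\delta$ is the threshold $-2\delta$.
\end{theorem}

\subsection{Chaos in the PDE}
Scale $x$ so that $\Omega_2=-1$. Let $V_{\delta,w}$ be the even three-soliton potential with eigenvalues
\begin{equation}\label{eigs}
(\Omega_1,\Omega_2,\Omega_3)=(-1+w\lambda_-,\,-1,\,-1+w\lambda_+),\qquad \lambda_\pm=\tfrac\delta2\pm\sqrt{1+\tfrac{\delta^2}4},
\end{equation}
so that $2\epsilon=\delta w$ and $W^2-\epsilon^2=w^2$. Take each $\Psi_j$ positive for large $x$, and put
\begin{equation}\label{basis}
\phi_0=\frac{\sqrt{-\lambda_-}\,\Psi_1-\sqrt{\lambda_+}\,\Psi_3}{\sqrt{\lambda_+-\lambda_-}},\qquad
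\phi_1=\frac{\sqrt{\lambda_+}\,\Psi_1+\sqrt{-\lambda_-}\,\Psi_3}{\sqrt{\lambda_+-\lambda_-}} .
\end{equation}
A point of the reduced phase space represents the field
$\Xi(z,s)=z\phi_0+s\phi_1+\sqrt{1-|z|^2-|s|^2}\,\Psi_2$.

\begin{theorem}\label{thm:pde}
Let $(\delta,\gamma)$ be any of the chaotic parameter pairs of Theorem~\ref{thm:tri}, with homoclinic orbit $h$, and let $\nu>0$. There are a time translate of $h$, a number $\tau$ and an integer $m_-$ such that the following holds for each $m_+\ge m_-$, with some $c,w_0>0$. If $0<w<w_0$ and $n\le e^{c/w}$, then for any integers $m_0,\dots,m_{n-1}\in[m_-,m_+]$, equation~\eqref{NLS} with $V=V_{\delta,w}$ and $N=3\gamma w$ has a solution $\psi$ such that
\[
\min_{\theta}\big\|\psi(t/w)-e^{i\theta}\,\Xi\big(h(t-t_k)\big)\big\|_{H^1}\le\nu\qquad(t_k\le t\le t_{k+1},\ 0\le k<n),
\]
where the times $0=t_0<\dots<t_n$ satisfy~\eqref{wait}.
\end{theorem}

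\section{The linear potential}\label{sec:pot}

The spectrum of $H$ with $V=V_{\delta,w}$ consists of the eigenvalues~\eqref{eigs} and $[0,\infty)$. Since $\lambda_+\lambda_-=-1$ and $\lambda_++\lambda_-=\delta$, the matrix of $H+1$ in the orthonormal pair $(\phi_0,\phi_1)$ is exactly
$w\left(\begin{smallmatrix}\delta&-1\\-1&0\end{smallmatrix}\right)$.
The next lemma is proved in appendix~\ref{app:A}.

\begin{lemma}\label{lem:pot}
Fix $\delta$ and let $w\to0$. Then $V_{\delta,w}$ is uniformly bounded. There is $\ell=\ell(w)\to\infty$ such that, with $S_0=\sech x$ and $S_\pm=\sech(x\mp\ell)$,
\[
\phi_0-\frac{S_0}{\sqrt2},\qquad \phi_1-\frac{S_++S_-}2,\qquad \Psi_2-\frac{S_+-S_-}2
\]
tend to zero in $L^2\cap L^4$.
\end{lemma}

Because $\int\sech^4x\,dx=4/3$, it follows that the coefficients converge in
\begin{equation}\label{quartic}
3\int|z\phi_0+s\phi_1+b\Psi_2|^4dx\longrightarrow|z|^4+\tfrac14|s+b|^4+\tfrac14|s-b|^4 .
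\end{equation}
This explains \eqref{trimer} and the relation $N=3\gamma w$. Without the scaling $\Omega_2=-1$, the threshold $\gamma=-2\delta$ reads $N=-6(\Omega_1-2\Omega_2+\Omega_3)/\sqrt{-\Omega_2}$. For the eigenvalues $(-11.1,-10,-9.1)$ this is $0.379$, to be compared with the value $0.381$ reported in~\cite{G11}.

\section{The finite-dimensional model}\label{sec:model}

\subsection{A common form}
Let $A=X_1+iX_2$ and $B=Y_1+iY_2$. We consider systems
\begin{equation}\label{form}
\dot A=-i\frac{\partial K}{\partial\bar B},\qquad \dot B=-i\frac{\partial K}{\partial\bar A},\qquad K=-2\Re(A\bar B)+\mu K_1(A,B;\bq).
\end{equation}
Here $K_1$ is a real polynomial whose coefficients are analytic in a parameter $\bq$. It vanishes at the origin and is invariant under $(A,B)\mapsto(-A,-B)$ and $\rev(A,B)=(\bar A,\bar B)$. Both $\rev$ and $-\rev$ then reverse time. For $\mu=0$ the flow is the rotation $e^{it}(A,B)$. Let $\overline K_1$ be the average of $K_1$ over this rotation, and set $k(p,q)=\overline K_1(p,iq)$ for real $p,q$. We assume that
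\begin{equation}\label{hyp}
\begin{gathered}
k=e_1M\Big(1-\frac M{M_*}\Big)-e_2q^2(1-\rho M),\qquad M=p^2+\rho q^2,\\
e_1>0,\quad M_*>0,\quad 0\le\rho e_1<e_2,\quad \rho M_*<1 .
\end{gathered}
\end{equation}

\subsection{The three-mode system}\label{sec:3form}
In \eqref{three} take $W=1$ and $\bp=\mu\bq$ with $|\bq|=1$. The substitution $\sigma_1=(A+B)/\sqrt2$, $\sigma_3=(\bar B-\bar A)/\sqrt2$ gives \eqref{form}. Averaging retains the terms that depend only on $|\sigma_1|^2$ and $|\sigma_3|^2$, together with $-\beta(1-|\sigma_1|^2-|\sigma_3|^2)\,2\Re(\sigma_1\sigma_3)$. At $(A,B)=(p,iq)$ we have $\sigma_1=-\sigma_3=(p+iq)/\sqrt2$. Hence, with $P,Q,\beta$ evaluated at $\bq$,
\[
k=\tfrac12PM-\tfrac14QM^2+\beta(1-M)(M-2q^2),\qquad M=p^2+q^2 .
\]
This has the form \eqref{hyp} with $\rho=1$, $e_1=\beta+P/2$, $e_2=2\beta$ and $M_*=(4\beta+2P)/(4\beta+Q)$. The inequalities in \eqref{hyp} hold on the convex cone
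\[
\cC_0=\{|P|<2\beta,\ Q>2P\}.
\]
The other three components of $\cC$ reduce to this one. Indeed, the map $\sigma_3\mapsto-\sigma_3$ conjugates \eqref{three} to a system of the same family with $(P,Q,\beta)$ replaced by $(P,Q,-\beta)$. The map $(\sigma_1,\sigma_3)\mapsto(\bar\sigma_3,\bar\sigma_1)$ does the same with $(-P,-Q,-\beta)$.

\subsection{The trimer}\label{sec:triform}
Put $b=\sqrt{1-|z|^2-|s|^2}$ and $\Delta=\delta+\gamma/2$ in \eqref{trimer}. Then
\begin{equation}\label{trired}
\cH+\frac\gamma4=\Delta|z|^2-2\Re(\bar zs)-\frac{3\gamma}4|z|^4-\gamma(\Re s)^2\big(1-|z|^2-|s|^2\big).
\end{equation}
The eigenvalues $\lambda$ at the origin satisfy
\[
(\lambda^2+1)^2+\Delta^2(\lambda^2+1)+\Delta(\gamma-\Delta)=0 .
\]
The discriminant is $\Delta(\Delta^3+4\Delta-4\gamma)$. For $\delta<0$, two pairs of eigenvalues therefore collide at $\pm i$ and form a quartet as $\gamma$ increases through $-2\delta$.

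For $\delta\le0$ and $\gamma>-2\delta$ we set
\begin{equation}\label{scale}
\mu=\sqrt{\gamma\Delta},\qquad \rho=\frac\Delta\gamma=\frac12+\frac\delta\gamma,\qquad
z=\sqrt\rho\,X_1+i\rho Y_2,\qquad s=\rho Y_1+i\sqrt\rho\,X_2 .
\end{equation}
This multiplies the symplectic form by $\rho^{3/2}$. Dividing \eqref{trired} by the same factor gives \eqref{form} with $\bq=\rho\in(0,\frac12]$ and
\begin{equation}\label{K1}
K_1=X_1^2+\rho Y_2^2-Y_1^2-\tfrac34(X_1^2+\rho Y_2^2)^2+\rho Y_1^2\big(|A|^2+\rho|B|^2\big).
\end{equation}
The scaling is singular at $\rho=0$, but \eqref{K1} is not. We may therefore let $\rho$ range over the closed interval $[0,\frac12]$.

Along $(A,B)=e^{it}(p,iq)$ we have $X_1^2+\rho Y_2^2=M\cos^2t$ and $Y_1^2=q^2\sin^2t$. Thus
\[
k=\tfrac12M-\tfrac9{32}M^2-\tfrac12q^2(1-\rho M),
\]
and \eqref{hyp} holds on all of $[0,\frac12]$, with $e_1=e_2=\frac12$ and $M_*=\frac{16}9$.

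\section{Averaging and the splitting function}\label{sec:avg}

Let $\mathcal S$ be the surface $\{X_2=0,\ K=0\}$ near the point $(A,B)=(\sqrt{M_*},0)$. There $\dot X_2=X_1+O(\mu)>0$ and $K=-2X_1Y_1+O(\mu)$. For small $\mu$, therefore, $\mathcal S$ is a cross-section to the flow in the level $K=0$, with analytic coordinates $(X_1,Y_2)$.

\begin{lemma}\label{lem:avg}
Let $\bq$ range over a compact set on which \eqref{hyp} holds. There are $\mu_0,Y_0>0$ such that for $0<\mu\le\mu_0$ the origin is a saddle-focus of \eqref{form}, and the following hold.
\begin{enumerate}
\item[(a)] $\Wu$ contains an arc $\Gamma=\{X_1=f(Y_2;\mu,\bq),\ |Y_2|\le Y_0\}\subset\mathcal S$, where $f$ is real-analytic in all its arguments.
\item[(b)] Every orbit in $\Wu\setminus\{0\}$ meets $\Gamma$, and until then it satisfies $|A|^2+\rho|B|^2\le M_*+O(\mu)$.
\item[(c)] $\Wu$ contains a nonzero point fixed by $-\rev$.
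\end{enumerate}
\end{lemma}

\begin{proof}
We first describe the averaged flow. By its symmetries, $\overline K_1$ is a polynomial in $|A|^2$, $|B|^2$ and the conserved quantity $\Re(A\bar B)$. On the set where the last of these vanishes, solutions have the form $e^{i\theta}(p,iq)$ with
\[
\dot p=\tfrac12\partial_qk,\qquad \dot q=-\tfrac12\partial_pk .
\]
The dependence of $\overline K_1$ on $\Re(A\bar B)$ affects only $\theta$. The eigenvalues at the origin have real parts $\pm\sqrt{e_1(e_2-\rho e_1)}\neq0$. For $0<M\le M_*$ the equation $k=0$ gives
\[
q^2=\frac{e_1}{e_2}\,\frac{M(1-M/M_*)}{1-\rho M}\le\frac{e_1}{e_2}M,\qquad\text{so}\qquad p^2\ge\Big(1-\frac{\rho e_1}{e_2}\Big)M>0 .
\]
The branch $p>0$ is a loop based at the origin, and it crosses $q=0$ only at $(\sqrt{M_*},0)$. At that point $\partial_pk\ne0$. At its other points the $q$-derivative of $k$ at fixed $M$ is nonzero. So the loop is a homoclinic orbit. Its rotations form a surface $\Sigma$, which is the unstable manifold of the averaged system.

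By the averaging theorem~\cite[\S4.1]{GH}, for times $t=O(1/\mu)$ and along bounded averaged orbits, the flow of \eqref{form} differs by $O(\mu)$ in $C^2$ from the averaged time-$\mu t$ flow followed by the rotation $e^{it}$. For $t=2\pi\lceil1/\mu\rceil$ the rotation is the identity. The time-$t$ map is then an $O(\mu)$ perturbation of a hyperbolic map that does not depend on $\mu$. Hence the origin is hyperbolic, and its local unstable manifold is $O(\mu)$-close in $C^1$ to that of the averaged system. The eigenvalues are near $\pm i$, so the origin is a saddle-focus.

Carry the local manifold forward for a time $T/\mu$, with $T$ fixed and large. We obtain a disc $D\subset\Wu$ that is $O(\mu)$-close in $C^1$ to a rotation-invariant disc in $\Sigma$. The latter disc contains the circle $q=0$, $p=\sqrt{M_*}$ in its interior. For $\mu>0$ the disc $D$ is analytic and depends analytically on $(\mu,\bq)$, by the analytic unstable manifold theorem.

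Near $(\sqrt{M_*},0)$ the surface $\Sigma$ meets $\{X_2=0\}$ transversally in the curve $Y_1=0$, $k(X_1,Y_2)=0$. This curve is a graph over $Y_2$, so the implicit function theorem gives (a). Each orbit in $\Wu\setminus\{0\}$ follows the loop within $D$ until it is $O(\mu)$-close to the circle $q=0$. During the next turn it crosses $\mathcal S$ with $Y_2=O(\mu)$, which gives (b). Finally, the same argument near $(i\sqrt{M_*},0)$ shows that $D\cap\{X_1=0\}$ is a graph over $Y_1$ there. Its point with $Y_1=0$ is fixed by $-\rev$.
\end{proof}

The arc $\rev\Gamma$ lies in $\Ws$ and is the graph $X_1=f(-Y_2)$. We define the \emph{splitting function}
\[
d(Y;\mu,\bq)=f(Y;\mu,\bq)-f(-Y;\mu,\bq).
\]
Since $d(0)=0$, the point of $\Gamma$ with $Y_2=0$ lies on an $\rev$-symmetric homoclinic orbit $h$. By (b), and after decreasing $\mu_0$, this orbit lies inside the physical ball. In section~\ref{sec:3form} it satisfies $|\sigma_1|^2+|\sigma_3|^2\le M_*+O(\mu)<1$. In section~\ref{sec:triform} it satisfies $|z|^2+|s|^2\le\frac89+O(\mu)\le0.9$.

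There are two possibilities. If $d$ vanishes identically in $Y$, then $\Gamma=\rev\Gamma$, and (b) gives $\Wu=\Ws$. Otherwise $d$, being odd and analytic, changes sign at $Y=0$.

\section{ODE dynamics}\label{sec:ode}

\begin{proposition}\label{prop:chaos}
Suppose that $d\not\equiv0$ in $Y$.
\begin{enumerate}
\item[(a)] The system bursts chaotically along $h$, and $\Wu\ne\Ws$.
\item[(b)] Fix a neighborhood $\mathcal O$ of the closure of $h$ and a small $\nu>0$. The data of Definition~\ref{def} can be chosen, together with a compact arc $\cJ\subset\Wu\cap\mathcal O$, so that for each $m_+\ge m_-$ there are $\nu_1,T_1>0$ with the following property. Let $\bz_v(t)$, for $v\in\cJ$ and $0\le t\le nT_1$, be curves with $|\bz_v(0)-v|\le\nu_1$. Suppose that, while they remain in $\mathcal O$, they are continuous in $(v,t)$, are $C^1$ in $t$, and satisfy
\[
|\dot\bz_v-X_K(\bz_v)|\le\nu_1,\qquad |K(\bz_v)|\le\nu_1 .
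\]
Then for any integers $m_0,\dots,m_{n-1}\in[m_-,m_+]$, some $\bz_v$ satisfies \eqref{wait} and \eqref{shadow} for $0\le k<n$, with $t_0=0$.
\end{enumerate}
\end{proposition}

The constants in (b) do not depend on $n$. This is what permits exponentially many bursts in the PDE.

\begin{proof}
\emph{Passage near the origin.} We use Moser's theorem~\cite{Moser}. Near a saddle-focus of an analytic Hamiltonian with two degrees of freedom there are analytic coordinates $(\xi,\zeta)\in\CC^2$ in which $K$ is a function of $I=\xi\bar\zeta$, with nonzero differential at $I=0$, and
\[
\dot\xi=(\alpha(I)+i\omega(I))\xi,\qquad \dot\zeta=(-\alpha(I)+i\omega(I))\zeta .
\]
The functions $\alpha(I)$ and $\omega(I)$ are real-valued and analytic, and they equal $\alpha$ and $\omega$ at $I=0$. Choose a real analytic function $y(I)$ with $y(0)=0$ such that $(y,K)$ are coordinates in the $I$-plane. On $K=0$ we then have $I=y\,j(y)$ with $j(0)\neq0$.

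Take $r$ so small that $\{|\xi|,|\zeta|\le r\}$ has diameter less than $\nu/2$. The entrance section $|\zeta|=r$ has coordinates $(\varphi,y,K)$, with $\varphi=\arg\zeta$. The exit section $|\xi|=r$ has coordinates $(\vartheta,y,K)$, with $\vartheta=\arg\xi$. An orbit that enters with $K=0$ and $y>0$ leaves after the time $T(y)=\alpha(I)^{-1}\log(r^2/|I|)$, with the same $y$ and with
\begin{equation}\label{spiral}
\vartheta=\varphi+\arg j(0)+\omega T(y)+o(1)\qquad(y\downarrow0).
\end{equation}
For small $y$ the function $T$ is decreasing, and it tends to infinity as $y\downarrow0$.

\emph{The excursion.} Translate time so that $h$ leaves the local unstable manifold at $t=0$, with angle $\vartheta_0$. It reaches the local stable manifold at a time $\tau_0$, with angle $\varphi_0$. Let $G$ be the map between the two sections along this excursion. Since $\Gamma$ crosses $\rev\Gamma$ from one side to the other, $y\circ G$ changes sign at $\vartheta_0$ on the circle $y=K=0$.

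Fix $\nu_2<1/4$ with $\nu_2(1+3/\omega)<\nu/2$. Choose first $\vartheta_*\le\nu_2$ and then $y_*$ so small that the rectangle
\[
\cR=\{|\vartheta-\vartheta_0|\le\vartheta_*,\ |y|\le y_*,\ K=0\}
\]
has the following properties. Orbits from $\cR$ stay within $\nu/2$ of $h(t)$ for $0\le t\le\tau_0+\nu_2$. Their flight times differ from $\tau_0$ by less than $\nu_2$, and $|\varphi\circ G-\varphi_0|<\nu_2$. Finally, $y\circ G>y_*$ on one of the sides $\vartheta=\vartheta_0\pm\vartheta_*$, and $y\circ G<-y_*$ on the other. We say that a path in $\cR$ is \emph{crossing} if it joins these two sides.

\emph{One step.} Put $\theta_*=\vartheta_0-\varphi_0-\arg j(0)$ and
\[
\Lambda_m=\{y>0:\ |\omega T(y)-2\pi m-\theta_*|\le1\}.
\]
Take $m_-$ large. For $m\ge m_-$ the $\Lambda_m$ are then disjoint compact intervals in $(0,y_*/2)$, on which $T>1$ and the error in \eqref{spiral} is less than $\nu_2$.

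The image under $G$ of a crossing path contains a subpath along which $y$ traverses $\Lambda_m$. At the two ends of this subpath, $\vartheta-\vartheta_0-2\pi m$ at the next exit is within $2\nu_2$ of $1$ and of $-1$. A further subpath therefore returns to $\cR$ as a crossing path. Along it $|\omega T-2\pi m-\theta_*|\le3\nu_2$, so the return time satisfies \eqref{wait} with $\tau=\tau_0+\theta_*/\omega$. Inequality \eqref{shadow} holds during the excursion by the choice of $\cR$, and afterwards by the choice of $r$. Both inequalities hold with $\nu/2$ in place of $\nu$.

\emph{Proof of (a).} Start from the crossing path $\cJ=\cR\cap\{y=0\}\subset\Wu$ and iterate. Nested compact subarcs give an orbit in $\Wu$ with any prescribed forward sequence. It returns to $\cR$ infinitely often, so $\Wu\neq\Ws$. Shifting time and using the compactness of $\cR$ gives every bi-infinite sequence. Now consider the points of $\cR$ whose whole orbits return to $\cR$ using only two given intervals $\Lambda_m$. They form a compact invariant set of the return map, and the coding maps it continuously onto the full shift on two symbols. The return times are bounded, so the flow has positive entropy.

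\emph{Proof of (b).} If $m\le m_+$, one step takes a time less than some $T_1$. By Gronwall's inequality, during one step an approximate orbit stays within $C\nu_1$ of the true zero-energy orbit with the same initial $(\vartheta,y)$. Here $C$ depends on $m_+$ only through $T_1$. The sections are transverse to the flow, so the crossing times and points also differ by $O(\nu_1)$, and they depend continuously on $v$. Every inequality in the step above holds with a margin. For small $\nu_1$ the step thus applies to approximate orbits, with the condition $K=0$ in $\cR$ replaced by $|K|\le\nu_1$. Each step begins with a new comparison orbit, so the errors do not accumulate. Induction on $k$ completes the proof.
\end{proof}

We have shown in particular that
\begin{equation}\label{equiv}
d\equiv0\quad\Longleftrightarrow\quad\Wu=\Ws .
\end{equation}
The condition on the right does not depend on the coordinates. The condition on the left says that all Taylor coefficients of $d$ at $Y=0$ vanish, and these are analytic in $(\mu,\bq)$.

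\section{Splitting of the separatrices}\label{sec:SH}

\subsection{The Swift--Hohenberg limit}
For $\rho=0$, system \eqref{form} with \eqref{K1} is
\[
\dot X_1=-X_2,\quad \dot X_2=X_1+\mu Y_1,\quad \dot Y_1=-Y_2,\quad \dot Y_2=Y_1-\mu X_1+\tfrac32\mu X_1^3 .
\]
For $\mu>0$ it is equivalent to the stationary Swift--Hohenberg equation for $u=X_1$:
\begin{equation}\label{SH}
(\partial_t^2+1)^2u+\mu^2u=\tfrac32\mu^2u^3 .
\end{equation}

\begin{proposition}\label{prop:SH}
For $\rho=0$ and every $\mu\in(0,\mu_0]$, the function $d$ is not identically zero.
\end{proposition}

\begin{proof}
On real functions in $H^2(\RR)$ consider
\[
\cQ(u)=\int\big((\ddot u+u)^2+\mu^2u^2\big)dt,\qquad \mathcal I(u)=\frac{\cQ(u)}{\|u\|_{L^4}^2}.
\]
The form $\cQ$ is equivalent to the squared $H^2$ norm. Every nonzero homoclinic solution of \eqref{SH} is a critical point of $\mathcal I$.

\emph{The infimum $\mathcal I_0>0$ is attained.} Take a minimizing sequence with $\|u_n\|_{L^4}=1$. It is bounded in $H^2$, and $1\le\|u_n\|_{L^\infty}^2\|u_n\|_{L^2}^2$. After translations, a subsequence therefore converges weakly and locally uniformly to some $u\neq0$. Let $a=\|u\|_{L^4}^4\in(0,1]$. By the Brezis--Lieb lemma~\cite{BL}, $\|u_n-u\|_{L^4}^4\to1-a$. Hence
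\[
\mathcal I_0=\cQ(u)+\lim\cQ(u_n-u)\ge\mathcal I_0\big(\sqrt a+\sqrt{1-a}\big).
\]
This forces $a=1$, so $u$ is a minimizer. A multiple of $u$ solves \eqref{SH} and lies in $H^4$, so it is a homoclinic solution.

\emph{An odd homoclinic solution $u\neq0$ is not a minimizer.} It decays exponentially, so $\hat u=ig$ with $g$ real, odd and analytic. Let $\tilde u$ be the real function with Fourier transform $|g|$. Then $\cQ(\tilde u)=\cQ(u)$. With the same constant $C$,
\[
\|u\|_{L^4}^4=C\|g*g\|_{L^2}^2,\qquad \|\tilde u\|_{L^4}^4=C\big\||g|*|g|\big\|_{L^2}^2 .
\]
Choose $\kappa$ with $g(\kappa)\neq0$. The function $\xi\mapsto g(\xi)g(\kappa-\xi)$ changes sign at $\xi=0$. Thus $|g*g|\le|g|*|g|$, with strict inequality at $\kappa$ and, by continuity, near $\kappa$. It follows that $\mathcal I(\tilde u)<\mathcal I(u)$.

\emph{Conclusion.} Suppose that $d\equiv0$. Then $\Gamma$ is an arc of both $\Wu$ and $\Ws$. The solutions through its points, and their derivatives along the arc, decay exponentially in both directions. They form a $C^1$ curve in $H^2$ of critical points of $\mathcal I$, so $\mathcal I$ is constant on this curve. By Lemma~\ref{lem:avg}(b), every nonzero homoclinic solution is a translate of one of them. This includes the minimizer, so all of them are minimizers. But the solution through the point of Lemma~\ref{lem:avg}(c) is homoclinic, and its component $X_1$ is odd. This is a contradiction.
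\end{proof}

\subsection{Continuation in the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Apply Lemma~\ref{lem:avg} to \eqref{K1} with $\rho\in[0,\frac12]$. Fix $\mu\in(0,\mu_0]$. By Proposition~\ref{prop:SH}, some Taylor coefficient of $d$ is nonzero at $\rho=0$. This coefficient is analytic on the compact interval $[0,\frac12]$. Therefore
\begin{equation}\label{finite}
\text{for each $\mu\in(0,\mu_0]$, only finitely many $\rho\in[0,\tfrac12]$ have $d\equiv0$.}
\end{equation}
Now fix $\delta\le0$. As $\gamma$ runs through $I_\delta$, the point $(\mu,\rho)$ of \eqref{scale} traces an analytic curve, and $\mu$ runs through $(0,\mu_0)$. Suppose that the values of $\gamma$ with $d\equiv0$ accumulate in $I_\delta$. Then every Taylor coefficient vanishes on the whole curve, and in particular at its point with $\mu=\mu_0/2$. Since $\delta=\mu(\rho-\frac12)/\sqrt\rho$, statement \eqref{finite} shows that this happens for only finitely many $\delta$. Proposition~\ref{prop:chaos} completes the proof.
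\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By section~\ref{sec:3form} it suffices to treat $\cC_0$. Cover the unit vectors of $\cC_0$ by compact neighborhoods and apply Lemma~\ref{lem:avg} to each. A partition of unity gives a continuous function $\bar\mu(\bq)>0$ such that the lemma applies near every point of
\[
\cU_0=\{\mu\bq:\ \bq\in\cC_0,\ |\bq|=1,\ 0<\mu<\bar\mu(\bq)\}.
\]
This set is open and connected. By \eqref{equiv}, the set $\cE_0=\{\bp\in\cU_0:\Wu=\Ws\}$ is analytic. It remains to find one point of $\cU_0$ outside $\cE_0$.

After the rotation \eqref{basis}, the trimer is a member of the family \eqref{three}. Let $\mu\to0$ in \eqref{scale}, with $\rho\in[\frac14,\frac12]$. Then $\gamma\to0$, $\delta=\gamma(\rho-\frac12)\to0$ and $W\to1$. In the basis of wells the three modes tend to $(\frac12,\frac1{\sqrt2},\frac12)$, $(-\frac1{\sqrt2},0,\frac1{\sqrt2})$ and $(\frac12,-\frac1{\sqrt2},\frac12)$. Consequently
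\[
\frac N\gamma(a_{1111},a_{3333},a_{1133},a_{1122},a_{2233},a_{1223},a_{2222})\to\tfrac18(3,3,3,2,2,2,4),
\]
and $(P,Q,\beta)/\gamma\to(\rho-\frac12,\frac18,\frac14)$. So $\bp/\gamma$ stays in a compact subset of $\cC_0$, and $\bp\in\cU_0$ for small $\mu$. By \eqref{finite} and \eqref{equiv}, all but finitely many of these $\rho$ give $\Wu\ne\Ws$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Openness holds because $\cE$ is closed in $\cU$. Since $\cE$ has no interior, density follows if the smooth map $V\mapsto(\Omega_j,a_{jklm})\in\RR^{12}$ is a submersion on a dense set of potentials.

Let $V$ have compact support. Then $\Psi_j=C_je^{-\kappa_jx}$ for large $x$, with $\kappa_j=\sqrt{-\Omega_j}$ and $C_j\ne0$. The gradients of the $\Omega_j$ are the linearly independent functions $\Psi_j^2$. After a small compactly supported change of $V$, we may therefore assume that the $\kappa_j$ are algebraically independent.

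The gradient of $a_{jklm}$ is $-\Psi_j(H-\Omega_j)^{-1}(\Psi_k\Psi_l\Psi_m-a_{jklm}\Psi_j)$ plus three similar terms, where the inverse is taken on $\Psi_j^\perp$. Let $S=\kappa_j+\kappa_k+\kappa_l+\kappa_m$. Solving the constant-coefficient equation for large $x$ shows that this gradient is a combination of the functions $e^{-2\kappa_ix}$ and $xe^{-2\kappa_ix}$, plus
\[
\frac{C_jC_kC_lC_m}{S}\Big(\sum_{i=j,k,l,m}\frac1{S-2\kappa_i}\Big)e^{-Sx}.
\]
The sum is a rational function with rational coefficients, and it is positive when the $\kappa_i$ are equal. So it does not vanish at our algebraically independent values. The nine exponents $S$ differ from each other and from the $2\kappa_i$. Hence the twelve gradients, which are even functions, are linearly independent.
\end{proof}

\section{PDE dynamics}\label{sec:pde}

Take $V=V_{\delta,w}$ and $N=3\gamma w$, and decompose the solution as
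\[
\psi=e^{it}\big(z\phi_0+s\phi_1+b\Psi_2+\eta\big),\qquad \mathbf c=(z,s,b),
\]
with $\eta$ orthogonal to the three bound states. Equation \eqref{NLS} is globally well posed in $H^1$. It conserves the $L^2$ norm and the energy
\begin{equation}\label{energy}
E=\langle L\eta,\eta\rangle+F,\qquad L=H+1,\qquad F=w\Big(\delta|z|^2-2\Re(\bar zs)-\frac{3\gamma}2\|\psi\|_{L^4}^4\Big).
\end{equation}
The following bound is proved in appendix~\ref{app:B}.

\begin{proposition}\label{prop:rad}
Fix $\delta$ and $\gamma$. There are $C,c_*>0$ such that for small $w$ the following holds. To each unit vector $\mathbf c^0\in\CC^3$ corresponds an initial value $\psi^0\in H^1$, depending continuously on $\mathbf c^0$, with $\|\psi^0\|_{L^2}=1$, $|\mathbf c(0)-\mathbf c^0|\le Cw$ and
\[
\|\eta(t)\|_{H^1}\le Cw\qquad\text{for }0\le t\le e^{c_*/w}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
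We use Proposition~\ref{prop:chaos}(b) in the variables $(z,s)$, with $\mathcal O=\{|z|^2+|s|^2<0.95\}$. We take its tolerance to be a small multiple of $\nu$. For $v\in\cJ$ let $\mathbf c^0=(v,\sqrt{1-|v|^2})$, and let $\psi_v$ be the solution given by Proposition~\ref{prop:rad}.

Project \eqref{NLS} onto the bound states and use the slow time $t'=wt$. By \eqref{quartic}, the bound on $\eta$ and the two conservation laws,
\[
i\frac{d\mathbf c}{dt'}=\frac{\partial\cH}{\partial\bar{\mathbf c}}+o(1),\qquad |\mathbf c|^2=1+o(1),\qquad \cH(\mathbf c)=\frac Ew+o(1)=-\frac\gamma4+o(1)
\]
as $w\to0$. These estimates are uniform in $v$ and in $0\le t'\le we^{c_*/w}$.

Set $\bz_v=(z,s)\bar b/|b|$. While $\bz_v\in\mathcal O$, the modulus $|b|$ is bounded below. So $\bz_v$ is continuous in $(v,t')$, it solves the equations of \eqref{trired} up to $o(1)$, and the value of \eqref{trired} on it is $o(1)$. For small $w$ these errors are less than $\nu_1$, and $nT_1\le we^{c_*/w}$ whenever $n\le e^{c_*/(2w)}$. Proposition~\ref{prop:chaos}(b) now provides $v$ and the times $t_k$. Finally, $\Xi$ is Lipschitz from $\mathcal O$ to $H^1$ uniformly in $w$, and $\|\eta\|_{H^1}\le Cw$. This turns \eqref{shadow} into the required estimate.
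\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

The averaged homoclinic loop of~\cite{G11} does break, and the result is bursting with freely prescribed waiting times. For the trimer this chaos accumulates at the HH threshold itself, where the averaged system is integrable and simulations look regular. In the PDE it lasts for exponentially many bursts, although the continuous spectrum is present.

The method has limits. It gives a topological crossing, but no transversality and no lower bound on the splitting. The constants $\mu_0$ and $w_0$ are not explicit, so we do not claim that the particular runs in~\cite{G11} lie in the range covered. We cannot locate the exceptional parameters, and in particular we do not know whether $\delta=0$ belongs to $\mathcal F$. Theorem~\ref{thm:gen} and Corollary~\ref{cor} concern only the reduced system; for the PDE we need $W$ to be small compared with $|\Omega_2|$.

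We make no statement about the PDE for infinite time. Radiation is expected to damp such motions eventually, as was conjectured for the double well in~\cite{MW}. It would be interesting to know whether the lifetime $e^{c/w}$ is sharp, and whether the Fourier comparison of section~\ref{sec:SH} can be made quantitative.

\appendix
\section{Asymptotics of the 3-soliton modes}\label{app:A}

We prove Lemma~\ref{lem:pot}. Let $\kappa_j=\sqrt{-\Omega_j}$, $g_1=\kappa_1-\kappa_2\sim-w\lambda_-/2$ and $g_2=\kappa_2-\kappa_3\sim w\lambda_+/2$. Crum's Wronskian formulas~\cite{Crum}, applied to $\cosh\kappa_3x$, $\sinh\kappa_2x$ and $\cosh\kappa_1x$, give $V=-2(\log\cD)''$ and $\Psi_j\propto\cN_j/\cD$. As in~\cite[Appendix A]{G11},
\begin{align*}
\cD={}&(\kappa_1+\kappa_2)(\kappa_1+\kappa_3)g_2\cosh(\kappa_2+\kappa_3-\kappa_1)x
+(\kappa_1+\kappa_3)(\kappa_2+\kappa_3)g_1\cosh(\kappa_1+\kappa_2-\kappa_3)x\\
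&+(g_1+g_2)\big[(\kappa_1+\kappa_2)(\kappa_2+\kappa_3)\cosh(\kappa_1-\kappa_2+\kappa_3)x
+g_1g_2\cosh(\kappa_1+\kappa_2+\kappa_3)x\big],\\
\cN_1={}&(\kappa_2+\kappa_3)\cosh g_2x+g_2\cosh(\kappa_2+\kappa_3)x,\\
\cN_2={}&(\kappa_1+\kappa_3)\sinh(g_1+g_2)x+(g_1+g_2)\sinh(\kappa_1+\kappa_3)x,\\
\cN_3={}&-(\kappa_1+\kappa_2)\cosh g_1x+g_1\cosh(\kappa_1+\kappa_2)x .
\end{align*}
Since $\cD$ is a positive combination of exponentials, $(\log\cD)''$ is the variance of their exponents under a probability weight. Hence $|V|\le2(\kappa_1+\kappa_2+\kappa_3)^2$.

Define $\ell$ by $e^{2\ell}=8/(g_1g_2)$, so that $e^\ell$ is of order $1/w$ and $w\ell\to0$. On $|x|\le2\ell$, replacing the rates by their leading values changes each term above by a factor $1+o(1)$. Using $\cosh3x=(2\cosh2x-1)\cosh x$, we find
\[
\frac{8(g_1+g_2)}{\cD}=(1+o(1))\,U,\qquad U=\frac{\sech x}{1+2e^{-2\ell}\cosh2x}.
\]
We have $U\le S_0$ and $e^{-\ell\pm2x}U\le S_\pm$. By dominated convergence, after centering at $0$ or $\pm\ell$, the functions $U-S_0$, $e^{-\ell\pm2x}U-S_\pm$ and $e^{-\ell}xU$ tend to zero in $L^2\cap L^4$. Therefore, in these norms on $|x|\le2\ell$,
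\begin{align*}
8(g_1+g_2)\,\cN_1/\cD&=2S_0+\sqrt{2g_2/g_1}\,(S_++S_-)+o(1),\\
16e^{-\ell}\,\cN_2/\cD&=S_+-S_-+o(1),\\
8(g_1+g_2)\,\cN_3/\cD&=-2S_0+\sqrt{2g_1/g_2}\,(S_++S_-)+o(1).
\end{align*}
On $|x|\ge2\ell$ we have $|\cN_j|\le Cwe^{(2+Cw)|x|}$ and $\cD\ge C^{-1}w^3e^{(3-Cw)|x|}$. The left sides are then bounded by $Ce^{\ell-(1-Cw)|x|}$, which is $o(1)$ in $L^2\cap L^4$ on that region. Normalizing and substituting in \eqref{basis} proves the lemma.

\section{The remainder}\label{app:B}

We prove Proposition~\ref{prop:rad}. As in~\cite{BS}, we remove from the energy the terms that are linear in $\eta$, and those of type $\eta\eta$ and $\bar\eta\bar\eta$. All constants are independent of $w$.

\subsection*{Setting}
On the continuous spectral subspace $L\ge1$. Since $V$ is uniformly bounded, $\|\eta\|_1=\langle L\eta,\eta\rangle^{1/2}$ is uniformly equivalent to the $H^1$ norm there, and the $\Psi_j$ are bounded in $H^1$. Treat $(\mathbf c,\mathbf c^*,\eta,\eta^*)$ as independent complex variables. Let $\mathcal B_r$ be the set where each of them has norm less than $r$, using $\|\cdot\|_1$ for $\eta$ and $\eta^*$.

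We consider holomorphic functions $G$ on $\mathcal B_r$ that vanish at $0$, are real on real points, and are invariant under a common phase rotation. We require that
\[
X_G=(-i\partial_{\mathbf c^*}G,\ i\partial_{\mathbf c}G,\ -i\partial_{\eta^*}G,\ i\partial_\eta G),
\]
with $L^2$ gradients, be a bounded holomorphic map into the same space. Write $|G|_r=\sup_{\mathcal B_r}\|X_G\|$. Since $H^1$ is an algebra, the function $F$ in \eqref{energy} has $|F|_3\le C_0w$. We put $E_0=\int\eta^*L\eta\,dx$.

If $|\chi|_r\le\varrho/C$, the flow $\Phi^t_\chi$, $|t|\le1$, is symplectic and maps $\mathcal B_{r-\varrho}$ into $\mathcal B_r$. From $X_{G\circ\Phi}=(D\Phi)^{-1}X_G\circ\Phi$ and Cauchy's estimate,
\begin{equation}\label{cauchy}
|G\circ\Phi_\chi^t-G|_{r-\varrho}\le C\varrho^{-1}|\chi|_r|G|_r .
\end{equation}
Let $G_{jk}$ be the part of $G$ of degree $j$ in $\eta$ and $k$ in $\eta^*$. Averaging over the phases of $\eta$ and $\eta^*$ shows that $|G_{jk}|_r\le|G|_r$. Set $G_+=G_{10}+G_{20}$, $G_-=G_{01}+G_{02}$ and $\Pi G=G_++G_-$.

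\subsection*{The normal form}
Suppose that the energy is $E_0+Z+R$ with $\Pi Z=0$. Define
\[
\chi=i\int_0^\infty\big[R_+(\mathbf c,\mathbf c^*,e^{-tL}\eta)-R_-(\mathbf c,\mathbf c^*,e^{-tL}\eta^*)\big]dt .
\]
The operator $e^{-tL}$ is symmetric and has norm at most $e^{-t}$, so $|\chi|_r\le4|R|_r$. Integrating a total derivative in $t$ gives
\[
dE_0[X_\chi]=i\big(d_\eta\chi[L\eta]-d_{\eta^*}\chi[L\eta^*]\big)=-\Pi R .
\]
Hence $(E_0+Z+R)\circ\Phi^1_\chi=E_0+Z'+R'$, where $Z'=Z+R-\Pi R$ and
\[
R'=(Z+R)\circ\Phi_\chi^1-(Z+R)-\int_0^1\big(\Pi R\circ\Phi_\chi^t-\Pi R\big)dt .
\]
Start with $Z=0$ and $R=F$, and perform $n_*$ steps with $\varrho=1/n_*$. As long as $|Z|\le10C_0w$ and $|R|\le C_0w$, estimate \eqref{cauchy} gives $|R'|\le C_1n_*w|R|$. Take $n_*=\lfloor1/(2C_1w)\rfloor$, with $C_1$ large enough that \eqref{cauchy} applies. Then $|R|$ is halved at each step, and the bound on $Z$ is maintained.

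We obtain a symplectic map $\Phi:\mathcal B_2\to\mathcal B_3$ that is $O(w)$-close to the identity. It preserves the $L^2$ norm, because each $\chi$ is phase invariant. With $\varpi=2^{-n_*}$,
\[
E\circ\Phi=E_0+Z_{00}+Z_{11}+Z_{\ge3}+R,\qquad |Z|_2\le Cw,\qquad |R|_2\le C\varpi,
\]
where $Z_{\ge3}$ collects the terms of degree at least three in $(\eta,\eta^*)$.

\subsection*{Evolution}
Take $\psi^0=\Phi(\mathbf c^0,0)$. From now on $(\mathbf c,\eta)$ are the new variables, so $|\mathbf c|\le1$. Let $\fm=\|\eta\|_{L^2}^2$ and $\fe=\|\eta\|_1^2$. Both vanish at $t=0$.

The solution lies in $C(\RR;H^1)\cap C^1(\RR;H^{-1})$, and the functions in our class have gradients in $H^1$. The chain rule therefore gives $\dot G=-d(E\circ\Phi)[X_G]$ along the solution. While $\fe\le1$, Cauchy's estimate bounds $Z_{\ge3}$, $\partial_{\mathbf c}Z_{\ge3}$ and the derivative of $Z_{\ge3}$ along the phase rotation of $\eta$ by $Cw\fe^{3/2}$. Also $Z_{11}=\int\eta^*\,\partial_{\eta^*}Z_{11}\,dx$, so $Z_{11}$ and $\partial_{\mathbf c}Z_{11}$ are bounded by $Cw\sqrt{\fm\fe}$.

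The flow of $\fm$ rotates the phase of $\eta$ and leaves $E_0$, $Z_{00}$ and $Z_{11}$ unchanged. The flow of $Z_{00}$ moves only $\mathbf c$ and leaves $E_0$ and $Z_{00}$ unchanged. Thus
\[
|\dot\fm|\le C(\fe^{3/2}+\varpi),\qquad |\dot Z_{00}|\le C(\sqrt{\fm\fe}+\fe^{3/2}+\varpi).
\]
Conservation of energy gives $(1-Cw)\fe(t)\le|Z_{00}(t)-Z_{00}(0)|+C\varpi$.

Suppose that $\fm\le\varpi^{0.8}$ and $\fe\le\varpi^{0.6}$ up to a time $t\le\varpi^{-0.05}$. The last three inequalities then give $\fm\le C\varpi^{0.85}$ and $\fe\le C\varpi^{0.65}$, which are stronger for small $w$. By continuity, the solution stays in the range of $\Phi$ and these bounds hold for all $t\le\varpi^{-0.05}$. This time is at least $e^{c_*/w}$ for some $c_*>0$. Since $\Phi$ is $O(w)$-close to the identity, the original remainder satisfies $\|\eta\|_{H^1}\le Cw$. \qed

\end{document}
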